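\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}

\title{A Tight Analysis of Greedy $k$-means++}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greedy $k$-means++ chooses each of its $k$ centers by drawing $\ell$ candidates from the $k$-means++ distribution and keeping the one that lowers the cost the most. Grunau, Özüdoğru, Rozhoň and Tětek [SODA 2023] bounded its expected approximation ratio by $O(\ell^3\log^3k)$, and gave a lower bound of $\Omega(\ell^3\log^3k/\log^2(\ell\log k))$ for $\ell\le k^{0.1}$.

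We determine the ratio up to an absolute constant for all $k,\ell\ge2$. It is $\Theta(\ell^3\log^3(2k/\ell))$ for $\ell\le k$, and $\Theta(\ell k^2)$ for $\ell\ge k$. This closes the gap in the range $\ell\le k^{0.1}$, and improves both the upper and the lower bound when $\ell\ge k^{1-o(1)}$. For the choice $\ell=\Theta(\log k)$ made in Scikit-learn, the ratio is $\Theta(\log^6k)$.
\end{abstract}

\section{Introduction}

This paper finds the worst-case approximation ratio of greedy $k$-means++, up to a constant factor, as a function of the number of centers $k$ and the number of candidates $\ell$.

\paragraph{Clustering.}
The input of the $k$-means problem is a finite multiset $X\subseteq\R^d$ and an integer $k$. The goal is a set $C$ of $k$ centers minimizing $\phi(X,C)=\sum_{x\in X}\min_{c\in C}\|x-c\|^2$. We write $\OPT$ for the minimum.

\paragraph{$k$-means++ and its greedy variant.}
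The $k$-means++ algorithm of Arthur and Vassilvitskii \cite{AV} samples centers one at a time, each with probability proportional to its current cost. Its expected approximation ratio is $\Theta(\log k)$. The same paper suggests the greedy variant in Algorithm~\ref{alg} and asks for its analysis. This variant is the one implemented in Scikit-learn \cite{sk}, with $\ell=\lfloor2+\ln k\rfloor$.

\begin{algorithm}[ht]
\caption{Greedy $k$-means++ seeding on input $X,k,\ell$}\label{alg}
\begin{algorithmic}[1]
\State $C_0\gets\emptyset$
\For{$i=0,1,\dots,k-1$}
\State Draw $\ell$ independent candidates from $X$: uniformly if $i=0$, and otherwise taking $x$ with probability $\phi(x,C_i)/\phi(X,C_i)$.
\State Let $c_{i+1}$ be a candidate $x$ minimizing $\phi(X,C_i\cup\{x\})$, and set $C_{i+1}\gets C_i\cup\{c_{i+1}\}$.
\EndFor
\State \Return $C_k$
\end{algorithmic}
\end{algorithm}

Grunau, Özüdoğru, Rozhoň and Tětek \cite{GORT} proved that Algorithm~\ref{alg} is $O(\ell^3\log^3k)$-approximate in expectation. For $\ell\le k^{0.1}$ they also gave a lower bound of $\Omega(\ell^3\log^3k/\log^2(\ell\log k))$. We prove matching bounds for all parameters. Throughout the paper,
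\[
m=\min(k,\ell),\qquad \lambda=\ln(ek/m),
\]
and the constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ are absolute. Both theorems hold no matter how Algorithm~\ref{alg} breaks ties.

\begin{theorem}\label{thm:ub}
For all $k,\ell\ge2$ and every input, Algorithm~\ref{alg} satisfies $\E[\phi(X,C_k)]=O(\ell m^2\lambda^3)\cdot\OPT$.
\end{theorem}

\begin{theorem}\label{thm:lb}
For all $k,\ell\ge2$ there is an input $X\subseteq\R^{k+1}$ with $\OPT>0$ on which Algorithm~\ref{alg} returns a solution of cost $\Omega(\ell m^2\lambda^3)\cdot\OPT$ with probability at least $1/4$.
\end{theorem}

The worst-case expected ratio is therefore
\[
\Theta(\ell^3\log^3k)\ \text{ if }\ell\le k^{0.99},\qquad
\Theta\big(\ell^3\log^3(2k/\ell)\big)\ \text{ if }\ell\le k,\qquad
\Theta(\ell k^2)\ \text{ if }\ell\ge k.
\]
Besides $O(\ell^3\log^3k)$, the paper \cite{GORT} gives the bound $O(k^{2-1/\ell}\ell\log k)$ for an arbitrary rule of choosing among the candidates. Theorem~\ref{thm:ub} is asymptotically smaller than both when $k\to\infty$ and $\ell\ge k^{1-o(1)}$. For $\ell\le k^{0.99}$ it matches the known bound, and the new content is Theorem~\ref{thm:lb}. We make no attempt to optimize constants. Our hard instances have exponentially many points and a very large aspect ratio.

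\paragraph{Related work.}
The first lower bound for Algorithm~\ref{alg} beyond $\Omega(\log k)$ is due to Bhattacharya, Eube, Röglin and Schmidt \cite{BERS}, who proved $\Omega(\min\{\ell,k/\log k\}\log k)$. Chen et al.\ \cite{Chen} show that the greedy variant outperforms $k$-means++ on a class of well-separated inputs. For plain $k$-means++, the leading constant was improved by Makarychev, Reddy and Shan \cite{MRS} and by Kaplan and Naori \cite{KN}, and Reddy \cite{Reddy} recently gave the exact ratio. To our knowledge, the bounds of \cite{GORT} were the best available for the greedy variant.

Our proofs do not use the theorems of \cite{GORT}, but they owe a lot to its ideas. In the upper bound, these are the counting of hits through a shrinking neighborhood, the split into easy and hard steps, and the form of the potential, which goes back to \cite{AV,Das}. In the lower bound, they are the two epochs, the clocks, and the roles of the points $b$, $c$, $n_j$ and of the set $A$. The next section explains what we add.

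\paragraph{Roadmap.}
Section~\ref{sec:intuition} is an informal overview, and Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:hits} bounds the probability that a given point becomes a center. Section~\ref{sec:ub} uses this to prove Theorem~\ref{thm:ub}. Section~\ref{sec:lb} proves Theorem~\ref{thm:lb} and can be read directly after Section~\ref{sec:prelim}.

\section{Intuitive explanations}\label{sec:intuition}

\subsection{Three factors}

We first recall the instance of \cite{GORT}, with $\ell$ small. One optimal cluster consists of a point $c$ of weight about $1$ and a very light point $b$. It has $T$ neighbors of weight about $1/T$ at rapidly growing distances. In the first epoch, the algorithm approaches the cluster in phases, picking one neighbor per phase. Each phase has a \emph{clock}: a set of remote points that are slightly more attractive than $c$ and slightly less attractive than $b$. While a clock runs down, $c$ is sampled and rejected about $\ell\log k$ times. So $b$ is likely to be picked at some point even if its weight is only $1/(T\ell\log k)$.

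In the second epoch the algorithm also picks $c$. The wasted center costs about $\ell\log k$, while the optimum pays only for $b$. The ratio is thus about $T(\ell\log k)^2$, and we want $T$ to be as large as possible.

\subsection{Knowing when to stop}

In \cite{GORT}, each phase waits for one particular neighbor. If it never shows up, the construction fails. A union bound over the phases then forces $T$ below $\ell\log k$ by a logarithmic factor.

We let a phase settle for a neighbor further inside, at the price of skipping the phases in between. Early in the phase only the best neighbor is acceptable, and the standard drops as the clock runs down. This is the Cayley--Moser stopping problem \cite{Moser}. With the thresholds given by backward induction, the expected number of skipped neighbors is constant even for $T=\Theta(\ell\log k)$.

\subsection{Rigging the ties}

The greedy rule has to carry out this strategy by itself. We place the points so that the clock points and all relevant neighbors decrease the cost by \emph{exactly} the same amount. We then show that extra points of negligible weight can enforce any tie-breaking rule that is given by a function of the resulting set of centers (Lemma~\ref{lem:ties}). This separates the geometry from the strategy.

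\subsection{Too many candidates}

There are only $k$ steps to share among the phases. This limits $T$ to about $m\lambda$ and the number of hits per phase to about $\ell\lambda$. Section~\ref{sec:hits} proves a corresponding upper bound with a short self-bounding argument: the number of hits is bounded in terms of the number of phases, and vice versa.

The third factor needs a new idea. The usual accounting loses $\ell\log k$ there, and we can afford only $m\lambda$. The difficult case is that fewer than $\ell$ clusters remain uncovered. Then the greedy rule rarely returns to a covered cluster unless doing so decreases the cost a lot. Such a large decrease certifies that many points lie near the earlier center of that cluster. In turn, this means that the earlier center was unlikely to be picked. The two effects cancel (Proposition~\ref{prop:corr}).

\section{Preliminaries}\label{sec:prelim}

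Copies of a point in $X$ count as different elements. Let $d(x,C)$ be the distance from $x$ to $C$, with $d(x,\emptyset)=\infty$. \emph{Time $i$} is the moment when the set of centers is $C_i$, and $\P_i,\E_i$ are conditioned on the first $i$ steps. For $i\ge1$ we write $\phi_i=\phi(X,C_i)$, and call $\Delta_i(x)=\phi_i-\phi(X,C_i\cup\{x\})$ the \emph{drop} of $x$. A \emph{sample} is a single candidate. If $X$ has at most $k$ distinct locations, the algorithm reaches cost zero. We therefore assume that there are more, so that $\OPT>0$ and all $\phi_i>0$.

We set $L=m\lambda$, so the ratio we are after is $\ell\lambda L^2$. We will use
\begin{equation}\label{eq:L}
1\le\lambda\le L,\qquad m\le L\le\ell\lambda,\qquad \sum_{j=1}^k\min(1,\ell/j)\le m+m\ln(k/m)=L.
\end{equation}

\paragraph{Standard lemmas.}
For a nonempty $K\subseteq X$, let $\mu(K)$ be its mean and $\phi^*(K)=\phi(K,\mu(K))$.

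\begin{lemma}[\cite{AV}]\label{lem:mean}
For every $z\in\R^d$ we have $\phi(K,z)=\phi^*(K)+|K|\,\|z-\mu(K)\|^2$.
\end{lemma}

\begin{lemma}[\cite{AV}]\label{lem:eight}
Let $C\neq\emptyset$ and $\phi(K,C)>0$. If $x\in K$ is drawn with probability $\phi(x,C)/\phi(K,C)$, then $\E[\phi(K,C\cup\{x\})]\le8\phi^*(K)$.
\end{lemma}

\paragraph{Lemmas for the lower bound.}
In the lower bound, points have positive weights $w(x)$. The cost of $x$ is $w(x)d(x,C)^2$, and the first step samples proportionally to weight.

\begin{lemma}\label{lem:extend}
Let $Y$ be a finite affinely independent set and $v:Y\to\R$. Let $f$ be a unit vector orthogonal to the affine hull of $Y$. For every large enough $\kappa$ there is a point $z$, obtained from a point of this hull by adding a positive multiple of $f$, with $\|z-y\|^2=\kappa+v(y)$ for all $y\in Y$.
\end{lemma}
\begin{proof}
Fix $y_0\in Y$. The equations $\|p-y\|^2-\|p-y_0\|^2=v(y)-v(y_0)$ for $y\ne y_0$ are linear in $p$, with independent coefficient vectors $2(y_0-y)$. So they have a solution $p$ in the affine hull of $Y$. For some $\kappa'$ it satisfies $\|p-y\|^2=\kappa'+v(y)$ for all $y$. For $\kappa>\kappa'$, take $z=p+\sqrt{\kappa-\kappa'}\,f$.
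\end{proof}

Given $F:2^X\to\R$, the \emph{$F$-greedy algorithm} is Algorithm~\ref{alg} with ties broken in favor of a larger value of $F(C_i\cup\{x\})$.

\begin{lemma}\label{lem:ties}
Let $X$ be a weighted set of $k+1$ affinely independent points, and let $F:2^X\to\R$ be injective. Suppose that the $F$-greedy algorithm ends with cost at least $\alpha\cdot\OPT(X)$ with probability at least $p$. Then there is an unweighted multiset $X'\subseteq\R^{k+1}$ on which Algorithm~\ref{alg}, with any tie-breaking, ends with cost at least $\frac\alpha2\OPT(X')>0$ with probability at least $p-0.01$.
\end{lemma}
\begin{proof}
We may assume $X\subseteq\R^k$. By Lemma~\ref{lem:extend}, for some $\kappa$ and every $S\subseteq X$ there is $z_S\in\R^{k+1}$ with $\|z_S-x\|^2=\kappa+\one[x\notin S]$ for all $x\in X$. Thus $d(z_S,C)^2=\kappa+\one[S\subseteq X\setminus C]$ for every nonempty $C\subseteq X$.

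By Möbius inversion there are reals $\alpha_S$ with $\sum_{S\subseteq X\setminus C}\alpha_S=-F(C)$ for all $C\subseteq X$. Fix $\Lambda>\max_S|\alpha_S|$. Let $X'$ consist of $X$ and the points $z_S$, with weights $\delta(\Lambda+\alpha_S)$. For nonempty $C\subseteq X$,
\[
\phi(X',C)=\phi(X,C)+\delta\Big(\kappa\sum_S(\Lambda+\alpha_S)+\Lambda2^{|X|-|C|}-F(C)\Big).
\]
So for small $\delta>0$, the cost $\phi(X',\cdot)$ strictly orders the subsets of $X$ of any given size: first by $\phi(X,\cdot)$, and then by decreasing $F$.

The cost $\phi(X,C)$ is bounded away from zero over $|C|\le k$. Hence the probability that some $z_S$ is ever sampled tends to $0$ with $\delta$, and the law of the run on $X'$ tends to the law of the $F$-greedy run on $X$. Also $\phi(X',C)\ge\phi(X,C)$ and $\OPT(X')\to\OPT(X)>0$. Fix a small $\delta$.

Finally, perturb all weights to rationals. A small enough perturbation preserves the strict order and changes costs and probabilities arbitrarily little. Scale the weights to integers and replace them by copies.
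\end{proof}

\section{Bounds on hits}\label{sec:hits}

Let $n(z,r)$ be the number of points of $X$ within distance at most $r$ from $z$. This section shows that a point with many neighbors is unlikely to be picked while all centers are far from it.

\begin{lemma}\label{lem:hits}
Let $z\in X$ and $r\ge0$.
\begin{enumerate}
\item For $0\le i<k$, if $d(z,C_i)\ge4r$, then $\P_i(c_{i+1}=z)\le2\ell/n(z,r)$.
\item $\displaystyle\sum_{i=0}^{k-1}\P\big(c_{i+1}=z\text{ and }d(z,C_i)\ge4r\big)=\frac{O(\ell\lambda L)}{n(z,r)}$.
\end{enumerate}
\end{lemma}

\subsection{Preparatory definitions}

For $i=0$, the probability in item 1 is at most $\ell/|X|$. For $i\ge1$, let $R_i=d(z,C_i)$, and let $N_i$ be the set of points of $X$ within distance $R_i/4$ from $z$. If $R_i=0$, then $z$ cannot be sampled, so suppose $R_i>0$. Each point of $N_i$ has cost at least $(3R_i/4)^2\ge R_i^2/2$, and any two of them are at squared distance at most $R_i^2/4$. Therefore
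\begin{equation}\label{eq:nbhd}
\phi_i\ge\phi(N_i,C_i)\ge|N_i|R_i^2/2,\qquad \Delta_i(x)\ge|N_i|R_i^2/4\quad\text{for all }x\in N_i.
\end{equation}
Hence $\P_i(c_{i+1}=z)\le\ell R_i^2/\phi_i\le2\ell/|N_i|$. Since $R_i\ge4r$ implies $|N_i|\ge n(z,r)$, item 1 follows. If $\ell\ge k$, then $\lambda L=k$ and item 2 follows by summation. For the rest of the section assume $\ell<k$, so that $L=\ell\lambda$ and $\lambda=\ln(ek/\ell)$.

\begin{definition}
Fix a power of two $w\geq 1$. A time $1\le i<k$ is \emph{active} if $R_i>0$ and $w\le|N_i|<2w$. A \emph{phase} is a maximal nonempty set of active times with the same value of $\lfloor\log_2R_i\rfloor$. Let $\Pi$ be the number of phases, and put
\[
p_i=\frac{wR_i^2}{\phi_i},\qquad S_w=\E\Big[\sum_{i\text{ active}}\ell p_i\Big].
\]
\end{definition}

Both $R_i$ and $|N_i|$ are nonincreasing, so the active times form an interval, and so does each phase. By \eqref{eq:nbhd}, $p_i\le2$ at active times. In particular, $S_w$ is finite.

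\subsection{Hard and easy cases}

\begin{claim}\label{cl:S}
$S_w\le\ell^2+28L\,\E[\Pi]$.
\end{claim}
\begin{proof}
Active times with $p_i\le\ell/k$ contribute at most $\ell^2$. At any other active time, call $x$ \emph{strong} if $\Delta_i(x)\ge wR_i^2/4=p_i\phi_i/4$. All points of $N_i$ are strong by \eqref{eq:nbhd}. Call the time \emph{hard} if a sample is strong with probability at least $1/\ell$, and \emph{easy} otherwise.

At a hard time, $c_{i+1}$ is strong with probability at least $1-(1-1/\ell)^\ell\ge1/2$. Call the time \emph{successful} if this happens. Then $\phi_{i+1}\le\phi_ie^{-p_i/4}$. Consider a phase in which $R\le R_i<2R$. At each of its hard times we have $\ell/k<p_i\le2$, and so $wR^2/2\le\phi_i\le4wR^2k/\ell$. Thus the values $p_i$ at the successful times of the phase, except for the last one, sum to at most $4\ln(8k/\ell)$. Including the last one, they sum to at most $4\ln(8k/\ell)+2\le11\lambda$. So hard times contribute at most $2\ell\cdot11\lambda\,\E[\Pi]=22L\,\E[\Pi]$.

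At an easy time, consider for each $1\le j\le\ell$ the event that the $j$th candidate is in $N_i$ and no other candidate is strong. These events are disjoint. By \eqref{eq:nbhd}, each has probability at least $\frac{p_i}2(1-1/\ell)^{\ell-1}\ge\frac{p_i}{2e}$. Each implies $c_{i+1}\in N_i$, so that $R_{i+1}\le R_i/4$ and $i$ is the last time of its phase. So easy times contribute at most $2e\,\E[\Pi]\le6L\,\E[\Pi]$.
\end{proof}

\subsection{Finishing the analysis}

\begin{claim}\label{cl:Pi}
For every integer $B\ge1$ we have $\E[\Pi]\le3+B+8S_w/B$.
\end{claim}
\begin{proof}
Sort $X$ by increasing distance from $z$, breaking ties in a fixed way. Let $Y$ consist of the first $\min(2w,|X|)$ points. Cut $Y$ into at most $B$ blocks of consecutive points, each of size at most $\lceil2w/B\rceil$. Let $y_i$ be the center of $C_i$ that comes first in the order, so $R_i=\|y_i-z\|$.

Let $r^*$ be the distance from $z$ to the last point of $Y$. If $i$ is active and $y_i\notin Y$, then $R_i\ge r^*$. Moreover $R_i/4<r^*$, because $|N_i|<2w=|Y|$. At most three phases contain such a time.

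The number of other phases is at most the number of distinct points $y_i\in Y$ seen at active times. As $y_i$ only moves towards the front, this number is at most $B+J$. Here $J$ counts the active times at which $y_i\in Y$ and $c_{i+1}$ precedes $y_i$ in the same block. At most $2w/B$ points precede $y_i$ in its block. Each of them is within $R_i$ of $z$, and so has cost at most $4R_i^2$. The probability that one of them is a candidate is at most $\ell\cdot(2w/B)\cdot4R_i^2/\phi_i=8\ell p_i/B$. Hence $\E[J]\le8S_w/B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hits}, item 2]
Take $B=\lceil448L\rceil$. The two claims give $S_w\le\ell^2+28L(3+B)+S_w/2$, so $S_w=O(L^2)=O(\ell\lambda L)$. Every time $i\ge1$ with $R_i>0$ and $R_i\ge4r$ is active for some power of two $w>n(z,r)/2$, and then $\P_i(c_{i+1}=z)\le\ell p_i/w$. So the sum in the lemma is at most
\[
\frac{\ell}{|X|}+\sum_{w>n(z,r)/2}\frac{S_w}{w}=\frac{O(\ell\lambda L)}{n(z,r)}.\qedhere
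\]
\end{proof}

\section{Analysis of greedy $k$-means++}\label{sec:ub}

In this section we prove Theorem~\ref{thm:ub}. Fix an optimal partition of $X$ into $k$ nonempty clusters. For $x$ in a cluster $K$, put $\rho(x)=\|x-\mu(K)\|$. Then $\OPT=\sum_K\phi^*(K)=\sum_x\rho(x)^2$.

\subsection{The potential}

Not every center will count as covering its cluster. Kaplan and Naori \cite{KN} use a device of this kind, with a different criterion, for plain $k$-means++.

\begin{definition}
At time $0$ all clusters are \emph{uncovered}. Let $u_i$ be the number of uncovered clusters at time $i$, and let $\nu_i=\min(u_i,\ell)\le m$. A point $x$ is \emph{deep} at time $i<k$ if
\[
d(x,C_i)>264\,\nu_i\,\rho(x),
\]
and \emph{shallow} otherwise. The center $c_{i+1}$ is called deep if it is deep at time $i$. A cluster $K$ becomes \emph{covered} when it receives its first deep center, which we denote by $z_K$. A step is \emph{good} if it covers a new cluster, and \emph{bad} otherwise.
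\end{definition}

The number of bad steps up to time $i$ is $b_i=u_i-(k-i)$. In particular, $u_i\ge k-i$. With the convention $0/0=0$, define
\[
\Phi_i=\frac{b_i}{u_i}\,\phi_i,\qquad
\Gamma_i=\sum_{K\text{ covered at time }i}\phi(K,z_K),\qquad
G_i=\Gamma_i+32\,\OPT.
\]
The quantity $\Gamma_i$ is nondecreasing and bounds the current cost of the covered clusters. The first step is good, so $\Phi_1=0$. At the end, either $u_k=b_k>0$ and $\Phi_k=\phi_k$, or all clusters are covered. In both cases
\begin{equation}\label{eq:end}
\phi_k\le\Phi_k+\Gamma_k.
\end{equation}

We treat one kind of bad step separately. For $i\ge1$, step $i+1$ is a \emph{correction} if $u_i<\ell$, the center $c_{i+1}$ is deep, its cluster is already covered, and $\Delta_i(c_{i+1})\ge\phi_i/(8u_i)$. All other bad steps are \emph{ordinary}.

\subsection{The formal proof}

\begin{proposition}\label{prop:cov}
$\E[G_k]=O(\ell\lambda L)\cdot\OPT$.
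\end{proposition}
\begin{proof}
Let $z\in K$. If $|K|\rho(z)^2\le2\phi^*(K)$, then $\phi(K,z)\le3\phi^*(K)$ by Lemma~\ref{lem:mean}. Otherwise $\phi(K,z)\le\frac32|K|\rho(z)^2$. In that case at least half of $K$ lies within $\rho(z)$ of $\mu(K)$ by Markov's inequality, and so $n(z,2\rho(z))\ge|K|/2$. A deep point $z$ has $d(z,C_i)\ge8\rho(z)$, so item 2 of Lemma~\ref{lem:hits} gives $\P(z_K=z)=O(\ell\lambda L)/|K|$. Summing, $\E[\Gamma_k]\le3\,\OPT+O(\ell\lambda L)\sum_z\rho(z)^2$.
\end{proof}

\begin{proposition}\label{prop:drift}
For $1\le i<k$,
\[
\E_i[\Phi_{i+1}]-\Phi_i\le\frac{2G_i}{u_i}+\frac{\phi_i}{u_i}\,\P_i(\text{step $i+1$ is bad}).
\]
\end{proposition}
\begin{proof}
Let $g=b_i/(u_i-1)$. Since $b_i\le u_i-1$, we have $g\in[0,1]$ and $\Phi_i=g(\phi_i-\phi_i/u_i)$. After a good step, $\Phi_{i+1}=g\phi_{i+1}$. After a bad step, $\Phi_{i+1}=\frac{b_i+1}{u_i}\phi_{i+1}\le g\phi_{i+1}+\phi_i/u_i$. Hence
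\[
\Phi_{i+1}-\Phi_i\le g\Big(\frac{\phi_i}{u_i}-\Delta_i(c_{i+1})\Big)+\frac{\phi_i}{u_i}\,\one[\text{step $i+1$ is bad}].
\]
It remains to show that $\E_i[\Delta_i(c_{i+1})]\ge(\phi_i-2G_i)/u_i$. For an uncovered cluster $K$, let $e_K=\max(0,\phi(K,C_i)-8\phi^*(K))$. The sum $s$ of these $u_i$ numbers is at least $\phi_i-G_i$. The first candidate lands in $K$ with probability at least $e_K/\phi_i$, and then its expected drop is at least $e_K$ by Lemma~\ref{lem:eight}. The greedy choice has at least the drop of the first candidate. So, by the Cauchy--Schwarz inequality,
\[
\E_i[\Delta_i(c_{i+1})]\ge\sum_K\frac{e_K^2}{\phi_i}\ge\frac{s^2}{u_i\phi_i}\ge\frac{2s-\phi_i}{u_i}\ge\frac{\phi_i-2G_i}{u_i}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:ord}
For $1\le i<k$,
\[
\phi_i\cdot\P_i(\text{step $i+1$ is an ordinary bad step})\le\nu_i\big(264^2\ell m\,\OPT+4G_i\big).
\]
\end{proposition}
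\begin{proof}
The shallow points have total cost at most $264^2\nu_i^2\,\OPT$. So the event that $c_{i+1}$ is shallow contributes at most $264^2\ell m\nu_i\,\OPT$. In any other bad step, $c_{i+1}$ lies in a covered cluster. If $u_i\ge\ell$, this event contributes at most $\ell G_i=\nu_iG_i$.

Suppose that $u_i<\ell$. We must bound the probability that $c_{i+1}$ lies in a covered cluster and has drop below $\phi_i/(8u_i)$. We show that it is at most $4G_i/\phi_i$. This is trivial unless $G_i\le\phi_i/4$, so assume that.

We argue in the manner of \cite{ADK}. Call an uncovered cluster \emph{heavy} if $\phi(K,C_i)\ge\max\{\phi_i/(4u_i),\,32\phi^*(K)\}$. All other clusters together cost at most $G_i+\phi_i/4\le\phi_i/2$. By Lemma~\ref{lem:eight} and Markov's inequality, a sample conditioned to lie in a heavy cluster halves its cost with probability at least $1/2$. So a sample has drop at least $\phi_i/(8u_i)$ with probability at least $1/4$.

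Our event requires that one candidate lies in a covered cluster, and that all other candidates have drop below $\phi_i/(8u_i)$. Its probability is at most $\ell(3/4)^{\ell-1}G_i/\phi_i\le2G_i/\phi_i$.
\end{proof}

\begin{proposition}\label{prop:corr}
$\displaystyle\E\Big[\sum_{i:\text{ step $i+1$ is a correction}}\frac{\phi_i}{u_i}\Big]=O(\ell\lambda Lm)\cdot\OPT$.
\end{proposition}
\begin{proof}
Consider a correction with center $x=c_{i+1}\in K$. Charge it to the most recent earlier deep center of $K$, say $z=c_{j+1}$ with $j<i$. Since $x$ is itself deep, no center is charged twice. Put $\delta=\|x-z\|$. From
\[
264\rho(x)<d(x,C_i)\le\delta\le\rho(x)+\rho(z)
\]
we get $0<\delta\le2\rho(z)$.

Let $y$ be a point whose cost decreases when $x$ is added. Then $\|y-x\|<d(y,C_i)\le\|y-z\|\le\|y-x\|+\delta$, so its cost decreases by at most $2\delta\,d(y,C_i)$. The points $y$ with $d(y,C_i)>32u_i\delta$ therefore contribute at most $\phi_i/(16u_i)$ to $\Delta_i(x)$. Let $V$ be the set of the other points whose cost decreases. Since $\Delta_i(x)\ge\phi_i/(8u_i)$,
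\[
\frac{\phi_i}{16u_i}\le2\delta\sum_{y\in V}d(y,C_i)\le2\delta\sqrt{|V|\phi_i},
\qquad\text{and so}\qquad
\frac{\phi_i}{u_i}\le1024\,u_i\delta^2|V|.
\]
Every $y\in V$ has $\|y-z\|\le33u_i\delta\le66u_i\rho(z)$. Also $u_i\le\nu_j\le m$, because $u_i<\ell$ and $u_i\le u_j$. Writing $r_j(z)=66\nu_j\rho(z)$, we obtain $\phi_i/u_i\le4096\,m\,\rho(z)^2\,n(z,r_j(z))$.

A point $z$ is deep at time $j$ exactly when $d(z,C_j)>4r_j(z)$. So the sum in the statement is at most $4096\,m\sum_{z\in X}\rho(z)^2\xi_z$, where
\[
\xi_z=\sum_{j=0}^{k-1}\one\big[c_{j+1}=z\text{ and }d(z,C_j)>4r_j(z)\big]\cdot n(z,r_j(z)).
\]
At the times with $u_j\ge\ell$, the radius $r_j(z)=66\ell\rho(z)$ is deterministic. By item 2 of Lemma~\ref{lem:hits}, these times contribute $O(\ell\lambda L)$ to $\E[\xi_z]$. A time with $u_j<\ell$ has $j>k-\ell$, which leaves at most $m$ values of $j$. The radius $r_j(z)$ is determined by the first $j$ steps, so by item 1 each of these values contributes at most $2\ell$. Thus $\E[\xi_z]=O(\ell\lambda L)$, and the proposition follows.
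\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
We have $1/u_i\le\nu_i/u_i\le\min(1,\ell/(k-i))$ and $G_i\le G_k$. Sum Proposition~\ref{prop:drift} over $1\le i<k$, and apply Propositions~\ref{prop:ord} and~\ref{prop:corr}. By \eqref{eq:L},
\[
\E[\Phi_k]\le L\big(6\,\E[G_k]+264^2\ell m\,\OPT\big)+O(\ell\lambda Lm)\cdot\OPT.
\]
Proposition~\ref{prop:cov} and \eqref{eq:end} now give $\E[\phi_k]=O(\ell\lambda L^2)\cdot\OPT$.
\end{proof}

\section{A hard instance for greedy $k$-means++}\label{sec:lb}

In this section we prove Theorem~\ref{thm:lb}. We assume $L\ge2400$ until the very end. The construction has a small parameter $\eta>0$, and $o(1)$ refers to $\eta\to0$ with $k$ and $\ell$ fixed.

\subsection{The point set}

\paragraph{Parameters.}
Set
\[
Q=\lfloor L/2400\rfloor,\qquad T=8Q,\qquad M=2Q,\qquad q=\lceil e^{\lambda/6}\rceil\ge2,\qquad \beta=\frac{100}{Q\ell\lambda}\le1.
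\]
Then $T\le L/300\le\ell\lambda/300$. Using $q^3\le8e^{\lambda/2}$, $\lambda\le2e^{\lambda/2-1}$ and $k=me^{\lambda-1}$, we get $Tq^3\le16k/300\le k/18$. Let
\[
N=k-1-T-(T-1)(q^3-1),\qquad D=\sqrt{NT}.
\]
Then $N\ge k-Tq^3\ge9Tq^3$. Hence $D\ge2$ and
\begin{equation}\label{eq:ND}
N/(3D)\ge q.
\end{equation}

\paragraph{The core.}
Let $f_0,\dots,f_N$ be orthonormal. The core $Y_0$ consists of the point $b=0$ of weight $\beta$, the point $c=f_0$ of weight $1$, and the set $A$ of points $a_i=\frac D2f_0+\frac{\sqrt3D}{2}f_i$, $1\le i\le N$, each of weight $1/N$. For $i\ne i'$,
\begin{equation}\label{eq:core}
\|b-c\|^2=1,\quad\|a_i-b\|^2=D^2,\quad\|a_i-c\|^2=D^2-D+1,\quad\|a_i-a_{i'}\|^2=\tfrac32D^2.
\end{equation}
Let $\kappa_0=\frac32D^2$.

\paragraph{The neighbors.}
For $j=1,\dots,T$, use Lemma~\ref{lem:extend} with a new direction to add a point $n_j$ with
\[
\|n_j-y\|^2=\kappa_j-T\phi(Y_{j-1},y)\qquad\text{for all }y\in Y_{j-1},
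\]
and put $Y_j=Y_{j-1}\cup\{n_j\}$. We choose $\kappa_j$ so large that
\begin{equation}\label{eq:scales}
\kappa_{j-1}\le\eta\kappa_j,\qquad(1-\eta)\kappa_j\le\|n_j-y\|^2\le\kappa_j\quad\text{for all }y\in Y_{j-1}.
\end{equation}
Thus $Y_j$ has squared diameter at most $\kappa_j$. For $j<T$, the weight of $n_j$ is $1/T$, so the total weight $W_j$ of $Y_j$ lies in $[2,4]$. The position of $n_j$ ensures that for $1\le j<T$,
\begin{equation}\label{eq:tie}
\phi(Y_j,y)=\kappa_j/T\quad\text{for all }y\in Y_{j-1},\qquad\phi(Y_j,n_j)\ge2(1-\eta)\kappa_j>\kappa_j/T.
\end{equation}

\paragraph{The clocks.}
For $2\le j\le T$, the clock $E_j$ consists of $q^3-1$ points, each of weight
\[
\omega_j=\phi(Y_{j-1},n_j)-\kappa_{j-1}/T=(1+o(1))\,W_{j-1}\kappa_j.
\]
Each clock point $e$ is $n_T$ plus a unit vector in its own new orthogonal direction. So $\|e-y\|^2=\|n_T-y\|^2+1$ for every other point $y$. Once $n_T$ is a center, a point $e\in E_j$ has cost $\omega_j$ until it is picked, and picking it helps no other point.

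Finally, the weight of $n_T$ is $1/\eta$ times the total weight of all other points. This completes the set $X$. It has exactly $k+1$ points, and they are affinely independent. Opening all points except $b$ shows that $\OPT\le\beta$.

\paragraph{The tie-breaking rule.}
For $2\le j\le T$ and $1\le\gamma<q^3$, a set of centers is a \emph{state of type $(j,\gamma)$} if it consists of $n_j,\dots,n_T$, all points of $E_{j+1},\dots,E_T$, and all but $\gamma$ points of $E_j$. Define thresholds by
\[
V_{q-1}=M,\qquad\frac1{V_\gamma}=\frac1{V_{\gamma-1}}+\frac{h_\gamma}2,\qquad h_\gamma=\frac{\ell}{6\gamma T}\qquad(q\le\gamma<q^2).
\]
In a state of type $(j,\gamma)$, the neighbor $n_{j-2-g}$ with $g\ge0$ is said to have \emph{skip} $g$. It is \emph{acceptable} if $q\le\gamma<q^2$ and $g<V_{\gamma-1}$. In particular, no neighbor is acceptable while $\gamma\ge q^2$. For $S\subseteq X$, let
\[
F(S)=\begin{cases}
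M+1&\text{if }b\in S,\\
M-g&\text{if $S$ is a state together with an acceptable neighbor of skip $g$},\\
0&\text{if $S$ is a state of some type $(j,\gamma)$ together with one more point of $E_j$},\\
-1&\text{otherwise.}
\end{cases}
\]
To check that this is consistent, let $S$ be a state of type $(j,\gamma)$ together with some $n_i$, $i\le j-2$. The indices of the neighbors in $S$ have a gap, so $S$ is not as in the third line. Moreover, $S$ determines the state, as $n_i$ is its neighbor of smallest index. So $F(S)=M-g\ge1$ if $n_i$ is acceptable, and $F(S)=-1$ if it is not. We perturb $F$ slightly to make it injective while keeping all strict inequalities.

\subsection{Analysis on the hard point set}

We analyze the $F$-greedy algorithm on $X$. With probability $1-o(1)$ its first center is $n_T$, which is a state of type $(T,q^3-1)$.

\begin{claim}\label{cl:step}
In a state of type $(j,\gamma)$ the following holds.
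\begin{enumerate}
\item A sample lies in $E_j$ with probability $\frac\gamma{\gamma+1}+o(1)$. For $y\in Y_{j-1}$, it equals $y$ with probability $\frac{w(y)}{W_{j-1}(\gamma+1)}+o(1)$.
\item The remaining points of $E_j$ and all points of $Y_{j-2}$ have drop exactly $\omega_j$. The drop of $n_{j-1}$ is smaller.
\end{enumerate}
\end{claim}
\begin{proof}
By \eqref{eq:scales}, the center closest to $y\in Y_{j-1}$ is $n_j$, and $y$ has cost $(1+o(1))w(y)\kappa_j$. The clock $E_j$ has cost $\gamma\omega_j$, and the clocks of smaller index have total cost $o(\kappa_j)$. This gives item 1.

If $x\in Y_{j-1}$ is added, it becomes the closest center for all of $Y_{j-1}$ and for no other point. Its drop is $\phi(Y_{j-1},n_j)-\phi(Y_{j-1},x)$. Item 2 now follows from \eqref{eq:tie} and the definition of $\omega_j$.
\end{proof}

\begin{claim}\label{cl:cleanup}
Consider a state of type $(j,\gamma)$. If the algorithm picks $n_i$ with $2\le i\le j-2$, then with probability $1-o(1)$ it goes on to a state of type $(i,q^3-1)$. If it picks $b$, then with probability $1-o(1)$ it goes on to the set of centers $X\setminus(A\cup\{c\})$.
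\end{claim}
\begin{proof}
Put $i=0$ in the second case. Call the neighbors and clock points of index greater than $i$ \emph{outer}. Since $Y_i$ now contains a center, all points that are not outer have total cost $O(k\kappa_i)$. By \eqref{eq:scales}, every outer point that is not a center has cost at least $\kappa_{i+1}/(2T)\ge\kappa_i/(2T\eta)$. So with probability $1-o(1)$, only outer points are sampled until all of them are centers. There are enough steps for this, because $k=|X|-1$.
\end{proof}

\paragraph{First epoch.}
We compare the algorithm with the following \emph{model process} on pairs $(j,\gamma)$. A \emph{phase} starts with $\gamma=q^3-1$, and the first phase has $j=T$. Each step draws $\ell$ candidates with the probabilities of Claim~\ref{cl:step}, without the $o(1)$ terms, and acts as follows.
\begin{itemize}
\item If $b$ is a candidate, it is picked, and the phase ends with skip $0$.
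\item Otherwise, if some candidate is acceptable, the one with the smallest skip $g$ is picked. The phase ends with skip $g$, and the next phase starts at $j-2-g$.
\item Otherwise, $\gamma$ decreases by one. If it reaches $q-1$, the phase ends with skip $M$.
\end{itemize}
The process stops when $b$ is picked, when $Q$ phases have ended, or when the skips sum to at least $M$. Every phase thus has $j\ge T-2(Q-1)-(M-1)=2M+3$, so neighbors of all skips $0,\dots,M$ exist and have index at least $2$.

A step is a \emph{jam} if no candidate lies in $E_j$. By Claims~\ref{cl:step} and~\ref{cl:cleanup} and the definition of $F$, the algorithm can be coupled with the model process so that, with probability $1-o(1)$, they agree until the process jams or stops. Since $W_{j-1}\le4$ and $\gamma\ge2$, in the model process
\begin{equation}\label{eq:rate}
\P(\text{a sample equals }y)\ge\frac{w(y)}{6\gamma}\qquad\text{for all }y\in Y_{j-1}.
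\end{equation}

\begin{claim}\label{cl:skip}
In the model process, the expected skip of a phase is at most $1/4$, conditioned on any history before the phase.
\end{claim}
\begin{proof}
We show by induction on $\gamma=q-1,\dots,q^2-1$ that the expected skip is at most $V_\gamma$ once the phase has reached $\gamma$. For $\gamma=q-1$ this holds by definition.

Let $\gamma\ge q$, and write $V=V_{\gamma-1}\le M$ and $h=h_\gamma$. Let $g^*$ be the smallest skip of a neighbor among the candidates, or $\infty$ if no candidate has a skip. By the induction hypothesis, the expected skip is at most $\E[\min(g^*,V)]$. For $0\le t<V$, the event $g^*>t$ means that $\lfloor t\rfloor+1$ specific neighbors are all missed. By \eqref{eq:rate}, its probability is at most $e^{-th}$. Hence
\[
\E[\min(g^*,V)]\le\int_0^Ve^{-th}\,dt=\frac{1-e^{-Vh}}h\le\frac V{1+Vh/2}=V_\gamma.
\]
The second inequality is a rearrangement of $\tanh(Vh/2)\le Vh/2$. This completes the induction.

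A phase that ends before reaching $\gamma=q^2-1$ has skip $0$. Finally,
\[
\frac1{V_{q^2-1}}\ge\sum_{\gamma=q}^{q^2-1}\frac{\ell}{12\gamma T}\ge\frac{\ell\ln q}{12T}\ge\frac{\ell\lambda}{72T}>4.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:first}
With probability at least $0.8-o(1)$, the algorithm reaches the set of centers $X\setminus(A\cup\{c\})$.
\end{claim}
\begin{proof}
By the coupling and Claim~\ref{cl:cleanup}, it suffices to show that with probability at least $0.8$ the model process picks $b$ and never jams. This can fail in three ways.

First, the skips may sum to at least $M=2Q$. By Claim~\ref{cl:skip} and Markov's inequality, this has probability at most $1/8$.

Second, there may be a jam. In one phase, this has probability at most
\[
\sum_{\gamma\ge q}(\gamma+1)^{-\ell}\le q^{1-\ell}\le e^{-\ell\lambda/12}\le\frac{12}L,
\]
where we used $\ell\ge2$. Over all phases, the probability is at most $12Q/L\le0.005$.

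Third, $Q$ phases may end without picking $b$. A phase that does not pick $b$ misses it at every $\gamma$ with $q^2\le\gamma<q^3$. By \eqref{eq:rate}, this has conditional probability at most $\exp(-\ell\beta\ln q/6)\le\exp(-\ell\beta\lambda/36)$. For $Q$ phases we get at most $e^{-100/36}<0.063$.

The three bounds sum to less than $0.2$.
\end{proof}

\paragraph{Second epoch.}
It remains to show that the algorithm now wastes a center on $c$.

\begin{claim}\label{cl:second}
Starting from the centers $X\setminus(A\cup\{c\})$, the algorithm ends with cost at least $T/2$ with probability at least $1-e^{-25}$.
\end{claim}
\begin{proof}
Suppose that $c$ and exactly $u$ points of $A$ are not yet centers, so $u$ steps remain. By \eqref{eq:core}, the point $c$ has cost $1$, and each remaining point of $A$ has cost and drop $D^2/N=T$. The drop of $c$ is $1+u(D-1)/N$. Since $D\ge2$, this exceeds $T$ whenever $u\ge2D$. So for $u\ge2D$, the point $c$ is picked if it is a candidate.

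A sample equals $c$ with probability $1/(1+uT)\ge1/(2uT)$. By \eqref{eq:ND}, the probability that $c$ is never picked is at most
\[
\exp\Big(-\sum_{u=\lceil2D\rceil}^N\frac\ell{2uT}\Big)\le\exp\Big(-\frac\ell{2T}\ln\frac N{3D}\Big)\le\exp\Big(-\frac{\ell\lambda}{12T}\Big)\le e^{-25}.
\]
If $c$ is picked, one point of $A$ is left without a center. Its cost is $(D^2-D+1)/N\ge T/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $L\ge2400$, and fix a small enough $\eta$. By Claims~\ref{cl:first} and~\ref{cl:second}, with probability at least $3/4$ the $F$-greedy algorithm has approximation ratio at least
\[
\frac{T/2}\beta=\frac{Q^2\ell\lambda}{25}=\Omega(\ell\lambda L^2).
\]
Lemma~\ref{lem:ties} turns $X$ into the required input.

If $L<2400$, then $\ell\lambda L^2=O(\ell)$ by \eqref{eq:L}, and a padded version of the three-point example of \cite{BERS} suffices. Take points $-f,0,f$, where $f$ is a unit vector, with weights $1,1/\ell,1$. Add $k-2$ points of integer weight $1/\eta$, at distance $1/\eta$ from the origin in new orthogonal directions. All weights are rational, so they can be replaced by copies. We have $0<\OPT\le1/\ell$.

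With probability $1-o(1)$, the first $k-2$ steps pick the added points. The next step samples the three original points proportionally to their weights, up to $o(1)$. So $0$ is a candidate with probability at least $1-e^{-\ell/(2\ell+1)}-o(1)$, which exceeds $0.3$ for small $\eta$. In that case it is picked, since it leaves cost $2$ and the other two points leave cost $4+1/\ell$. The final cost is then $1\ge\ell\cdot\OPT$.
\end{proof}

\begin{thebibliography}{GÖRT23}

\bibitem[ADK09]{ADK} A.~Aggarwal, A.~Deshpande, and R.~Kannan. Adaptive sampling for $k$-means clustering. In \emph{APPROX/RANDOM}, 2009.

\bibitem[AV07]{AV} D.~Arthur and S.~Vassilvitskii. $k$-means++: The advantages of careful seeding. In \emph{SODA}, 2007.

\bibitem[BERS20]{BERS} A.~Bhattacharya, J.~Eube, H.~Röglin, and M.~Schmidt. Noisy, greedy and not so greedy $k$-means++. In \emph{ESA}, 2020. arXiv:1912.00653.

\bibitem[CIM+25]{Chen} Q.~Chen, S.~Im, B.~Moseley, R.~Milstrey, C.~Xu, and R.~Zhang. A beyond-worst-case analysis of greedy $k$-means++. In \emph{NeurIPS}, 2025.

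\bibitem[Das13]{Das} S.~Dasgupta. Lecture 3: Algorithms for $k$-means clustering. Lecture notes, 2013.

\bibitem[GÖRT23]{GORT} C.~Grunau, A.~A.~Özüdoğru, V.~Rozhoň, and J.~Tětek. A nearly tight analysis of greedy $k$-means++. In \emph{SODA}, 2023. arXiv:2207.07949.

\bibitem[KN26]{KN} H.~Kaplan and D.~Naori. Tight bounds for $k$-median++ and improved bounds for $k$-means++. arXiv:2611.18544, 2026.

\bibitem[Mos56]{Moser} L.~Moser. On a problem of Cayley. \emph{Scripta Mathematica}, 22:289--292, 1956.

\bibitem[MRS20]{MRS} K.~Makarychev, A.~Reddy, and L.~Shan. Improved guarantees for $k$-means++ and $k$-means++ parallel. In \emph{NeurIPS}, 2020.

\bibitem[PVG+11]{sk} F.~Pedregosa et al. Scikit-learn: Machine learning in Python. \emph{JMLR}, 12:2825--2830, 2011.

\bibitem[Red26]{Reddy} A.~Reddy. The exact approximation ratio of $k$-means++. arXiv:2611.14573, 2026.

\end{thebibliography}

\end{document}
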